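\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\End}{End}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Orb}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title[Artin monoids and orthogonal roots]{A Short Proof of the Artin Monoid Action on Admissible Sets of Orthogonal Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a simply laced Weyl group. Cohen, Gijsbers and Wales attached to
each admissible $W$-orbit of sets of mutually orthogonal positive roots a
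poset and a linear representation of the Artin monoid, with coefficients in a
Hecke algebra. We give a short, self-contained proof of their theorem. The
coefficients are controlled by a single dominant vector, and a braid relation
needs checking on only one basis element in each orbit of a rank two subgroup,
apart from orbits on which both sides vanish.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The generalized Lawrence--Krammer representations of \cite{BMW} have a basis
indexed by the positive roots, and their coefficients are governed by the
highest root. In \cite{CGW}, Cohen, Gijsbers and Wales replaced single roots by
sets of orthogonal roots and obtained representations of the Artin monoid.
Their poset and coefficients were later used for the Brauer and BMW algebras of
simply laced type (\cite{CFW,CW}). Those papers quote the results from
\cite{CGW}, which contains the only proof known to us. Here we give a simpler
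one.

Let $M$ be a simply laced spherical Coxeter diagram, not necessarily connected.
Its Weyl group $W$ is generated by the reflections $r_i$ in the fundamental
roots $\al_i$, where $i$ runs over the nodes of $M$. We write $i\sim j$ for
adjacency. The Artin monoid $A^+$ has generators $s_i$ and relations
$s_is_j=s_js_i$ for $i\not\sim j$ and $s_is_js_i=s_js_is_j$ for $i\sim j$. If
$B$ is a set of mutually orthogonal positive roots and $w\in W$, then $wB$
consists of the positive roots among the $\pm w\beta$ with $\beta\in B$. By
$B^\perp$ we mean the set of positive roots orthogonal to all of $B$.

Let $\B$ be a $W$-orbit of such sets which is admissible
(Definition~\ref{def:adm}). It carries a partial order $<$
(Definition~\ref{def:order}) with a unique maximal element $B_0$. Let $C$ be
the set of nodes $c$ with $\al_c\in B_0^\perp$, and let $Z$ be the Hecke
algebra of type $C$ over $\Q(m)$. Its generators $z_c$ $(c\in C)$ are subject
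to the braid relations and to $z_c^2=1-mz_c$. Whenever $\al_i\in B^\perp$, one
of these generators is singled out and called $h_{B,i}$
(Definition~\ref{def:h}). On the free right $Z$-module $V$ with basis $x_B$
$(B\in\B)$, define $Z$-linear maps $\tau_i$ by
\begin{equation}\label{eq:tau}
\tau_ix_B=\begin{cases}
0&\text{if }\al_i\in B,\\
x_Bh_{B,i}&\text{if }\al_i\in B^\perp,\\
x_{r_iB}&\text{if }r_iB<B,\\
x_{r_iB}-mx_B&\text{if }r_iB>B.
\end{cases}
\end{equation}
We prove the following result, with the same order and the same coefficients
as in \cite{CGW}, together with all the assertions just made.

\begin{Thm}[{\cite[Theorem 1.1]{CGW}}]\label{th:main}
Every admissible orbit $\B$ of a simply laced Weyl group has a partial order
for which the assignment $s_i\mapsto\tau_i$ given by \eqref{eq:tau} extends to
a monoid homomorphism $A^+\to\End(V)$.
\end{Thm}

The main new ingredient is the vector
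\begin{equation}\label{eq:lambda}
\lambda_B=N\sum_{\beta\in B}\beta+\sum_{\psi\in B^\perp}\psi,
\end{equation}
where $N$ is the number of positive roots. In \cite{CGW}, the $h_{B,i}$ are
shown to be well defined by comparing chains in the poset for each
configuration of three nodes. We show instead that $\lambda_{B_0}$ is dominant.
Closed paths at $B_0$ then lie in the parabolic subgroup on the nodes outside
$C$, which gives both the uniqueness of the $h_{B,i}$ and their commutation
relations. Two further changes shorten the proof. The local properties of the
order come from the invariance of the sign of one root
(Lemma~\ref{lm:transport}). The braid relations are verified only where no
term involving $m$ occurs.

The order, Lemma~\ref{lm:delta}, and the raising moves in
Lemma~\ref{lm:exist} are due to \cite{CGW}; we prove what we need of them. The
moves are instances of those of Howlett \cite{Howlett}. Reducing a braid
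relation to an extreme member of a rank two orbit is a known device for Hecke
algebra modules; compare the treatment of quasiparabolic sets by Rains and
Vazirani \cite[Section 7]{RV}. Green and Xu \cite{GX} made the orthogonal bases
of positive roots into a quasiparabolic set, but with a different order. No
result of these papers is assumed below.

Sections \ref{sec:adm}--\ref{sec:monoid} treat admissibility, the order and the
coefficients, and Section~\ref{sec:action} contains the proof of the theorem.

\section{Admissible orbits}\label{sec:adm}
Let $\Phi$ be the root system of type $M$, with $(\al,\al)=2$ for each root
$\al$, and let $\Phi^+$ be the set of positive roots. The reflection in $\al$
is $r_\al\colon v\mapsto v-(\al,v)\al$, and $\het(\al)$ is the sum of the
coefficients of $\al$ with respect to the fundamental roots. Recall that
$(\al,\beta)\in\{0,\pm1\}$ for roots $\beta\ne\pm\al$, that $r_i$ permutes
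$\Phi^+\setminus\{\al_i\}$, and that $M$ has no triangles. We use two more
standard facts.
\begin{enumerate}
\item[(R1)] If $U$ is a linear subspace, every base of the root system
$\Phi\cap U$ is contained in a base of $\Phi$
(\cite[Ch.~VI, \S1.7, Proposition~24]{Bourb}). Hence some element of $W$ maps
it to a set of fundamental roots.
\item[(R2)] If $\lambda$ is dominant, that is, $(\al_i,\lambda)\ge0$ for all
$i$, then its stabilizer in $W$ is generated by the $r_i$ with
$(\al_i,\lambda)=0$ (\cite[Theorem 1.12]{Hum}).
\end{enumerate}

\begin{Def}\label{def:adm}
A $W$-orbit $\B$ of sets of mutually orthogonal positive roots is
{\em admissible} if $r_kB=r_lB$ whenever $k\not\sim l$ and $B\in\B$ contains
two roots with difference $\al_k-\al_l$.
\end{Def}

From now on $\B$ is an admissible orbit. For $B\in\B$ and a node $i$, put
\[
B_i^+=\{\beta\in B\mid(\al_i,\beta)=1\},\qquad
B_i^-=\{\gamma\in B\mid(\al_i,\gamma)=-1\}.
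\]
If $\al_i\in B\cup B^\perp$, both sets are empty and $r_i$ fixes $B$. Otherwise
we say that $r_i$ {\em moves} $B$. In that case $r_i$ maps $B$ onto $r_iB$ and
$B^\perp$ onto $(r_iB)^\perp$ without any change of sign. Moreover
$B\setminus r_iB=B_i^+\cup B_i^-\neq\emptyset$, because a root in this union
has inner product $1$ with its image under $r_i$.

Admissibility enters the proof only through the next lemma; compare
\cite[Lemma 2.2 and Proposition 2.3]{CGW}.

\begin{Lm}\label{lm:delta}
Let $\beta\in B_i^+$ and $\gamma\in B_i^-$. Then $\delta=\gamma+\al_i-\beta$ is
a root orthogonal to $\al_i$, and $r_\delta B=r_iB$.
\end{Lm}

\begin{proof}
We have $\delta=r_\beta r_i\gamma\in\Phi$ and $(\al_i,\delta)=-1+2-1=0$. The
only roots in the plane of $\al_i$ and $\delta$ are $\pm\al_i$ and $\pm\delta$,
since any other would equal $(\pm\al_i\pm\delta)/2$, which is too short. By
(R1) there are $w\in W$ and nodes $k\not\sim l$ with $w\al_i=\al_k$ and
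$w\delta=\al_l$. Now $w\beta-w\gamma=\al_k-\al_l$, so $w\beta$ and $w\gamma$
have the same height and hence the same sign. Thus $wB$ contains two roots with
difference $\al_k-\al_l$. Admissibility gives $r_kwB=r_lwB$, that is,
$r_iB=r_\delta B$.
\end{proof}

\section{Posets}\label{sec:posets}
We now order $\B$ and describe the orbits of the subgroups
$\langle r_i,r_j\rangle$.

\begin{Def}\label{def:order}
We say that $r_i$ {\em lowers} $B$ if there is $\beta\in B_i^+$ such that the
root $\gamma+\al_i-\beta$ is positive for every $\gamma\in B_i^-$;
equivalently, such that $\het(\beta)\le\het(\gamma)$ for every
$\gamma\in B_i^-$. If $r_i$ moves $B$ without lowering it, then $r_i$
{\em raises} $B$. We write $B'<B$ if $B'$ is obtained from $B$ by a nonempty
sequence of lowerings.
\end{Def}

So $r_i$ lowers $B$ exactly when it decreases the height of some root of least
height in $B\setminus r_iB$. This is the rule that gives the monoidal poset of
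\cite{CGW}.

\begin{Lm}\label{lm:order}
If $r_i$ moves $B$, then it lowers exactly one of $B$ and $r_iB$. The relation
$<$ is a partial order.
\end{Lm}

\begin{proof}
Let $p$ and $q$ be the least heights in $B_i^+$ and $B_i^-$, with
$\min\emptyset=\infty$. At least one is finite, and $p\ne q+1$ because the root
$\delta$ of Lemma~\ref{lm:delta} cannot have height $0$. The corresponding
numbers for $r_iB$ are $q+1$ and $p-1$. So $r_i$ lowers $B$ if and only if
$p\le q$, and lowers $r_iB$ if and only if $p\ge q+2$. Exactly one of these
holds.

If $p\le q$, then passing from $B$ to $r_iB$ creates a root of height $p-1$ and
removes only roots of height at least $p$. So the list of heights, written in
nondecreasing order, decreases lexicographically. Hence there is no cycle of
lowerings.
\end{proof}

Thus $r_iB<B$, $r_iB=B$ or $r_iB>B$ according as $r_i$ lowers, fixes or raises
$B$. We say that $r_k$ {\em acts on $B'$ as $r_i$ acts on $B$} if the same one
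of these three alternatives holds for both. For distinct nodes $i,j$, an
$\langle r_i,r_j\rangle$-orbit in $\B$ is {\em degenerate} if one of its
members contains $\al_i$ or $\al_j$.

\begin{Lm}\label{lm:transport}
Suppose that the $\langle r_i,r_j\rangle$-orbit of $B$ is not degenerate.
\begin{enumerate}[(i)]
\item If $i\sim j$, then $r_j$ acts on $r_ir_jB$ as $r_i$ acts on $B$.
\item If $i\not\sim j$ and $r_iB\ne r_jB$, then $r_i$ acts on $r_jB$ as it acts
on $B$.
\end{enumerate}
\end{Lm}

\begin{proof}
Put $(w,k)=(r_ir_j,j)$ in case (i) and $(w,k)=(r_j,i)$ in case (ii), so that
$w\al_i=\al_k$. As the orbit is not degenerate, $w$ keeps the roots of $B$
positive, and so maps $B_i^\pm$ onto $(wB)_k^\pm$. By
Definition~\ref{def:order} it suffices to show that $w$ preserves the sign of
each root $\delta$ of Lemma~\ref{lm:delta}. In case (i), $w$ changes the signs
of $\pm\al_j$ and $\pm(\al_i+\al_j)$ only, and these are not orthogonal to
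$\al_i$. In case (ii) it changes the signs of $\pm\al_j$ only, and
$\delta=\pm\al_j$ would give $r_jB=r_iB$.
\end{proof}

\begin{Cor}\label{cor:perp}
If $i\sim j$, $\al_i\in B^\perp$ and $r_jB>B$, then $r_ir_jB>r_jB$.
\end{Cor}

\begin{proof}
Each member of a degenerate orbit contains $\al_i$, $\al_j$ or $\al_i+\al_j$,
none of which is orthogonal to $\al_i$. So Lemma~\ref{lm:transport}(i) applies.
With $i$ and $j$ interchanged, it says that $r_i$ acts on $r_jr_iB=r_jB$ as
$r_j$ acts on $B$.
\end{proof}

\begin{Prop}\label{prop:ranktwo}
Let $i\ne j$. Every $\langle r_i,r_j\rangle$-orbit $\Orb$ in $\B$ has a member
$T$ from which all others are reached by lowering with $r_i$ and $r_j$. Up to
interchanging $i$ and $j$, a degenerate orbit satisfies {\rm(i)} or {\rm(ii)}
below, and any other orbit satisfies one of {\rm(iii)--(vi)}.
\begin{enumerate}[(i)]
\item $i\not\sim j$ and every member of $\Orb$ contains $\al_i$.
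\item $i\sim j$ and $\Orb=\{T,r_iT,r_jT\}$, with $\al_i\in r_jT<T$ and
$\al_j\in r_iT<T$.
\item $\Orb=\{T\}$ and $\al_i,\al_j\in T^\perp$.
\item $\Orb=\{T,r_iT\}$ and $r_iT=r_jT<T$.
\item $\al_i\in T^\perp$ and $T>r_jT$; if $i\sim j$, also $r_jT>r_ir_jT$.
\item $T>r_iT>r_jr_iT$ and $T>r_jT>r_ir_jT$; if $i\sim j$, both chains descend
one step further, to $r_ir_jr_iT$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose first that $\Orb$ is degenerate, say $\al_i\in B\in\Orb$. If
$i\not\sim j$, then $\Orb=\{B,r_jB\}$ and (i) holds, with $T$ the greatest
member. If $i\sim j$, put $T=r_jB$. Then $\al_j=r_ir_j\al_i\in r_iT$, so
$\Orb=\{B,T,r_iT\}$. The set $B_j^-$ contains $\al_i$, of height $1$, whereas
$B_j^+$ contains no fundamental root. So $r_j$ raises $B$. Likewise $r_i$
raises $r_iT$, and (ii) holds.

From now on $\Orb$ is not degenerate. Let $i\not\sim j$ and take $T$ maximal in
$\Orb$. If $r_iT=r_jT$, we have (iii) or (iv). If exactly one of $r_i,r_j$
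fixes $T$, we have (v). Otherwise Lemma~\ref{lm:transport}(ii) gives (vi).

Finally let $i\sim j$. Unless (iii) holds, some roots in members of $\Orb$ are
not orthogonal to the plane of $\al_i$ and $\al_j$. Choose such a root $\gamma$
of least height, say $\gamma\in B\in\Orb$. Then
\begin{equation}\label{eq:least}
\het(\beta)>\het(\gamma)\quad\text{for all }X\in\Orb,\ k\in\{i,j\},\
\beta\in X_k^+,
\end{equation}
since $\beta-\al_k\in r_kX$ was a candidate for $\gamma$. In particular
$(\al_i,\gamma)$ and $(\al_j,\gamma)$ lie in $\{0,-1\}$. They are not both
$-1$, as $\gamma\ne-\al_i-\al_j$. So we may assume $(\al_i,\gamma)=-1$ and
$(\al_j,\gamma)=0$. Then $\gamma$ lies in $B$ and in $r_jB$, and by
\eqref{eq:least} $r_i$ raises both sets. Exchanging them if necessary, we have
$B\le r_jB$. By Lemma~\ref{lm:transport}(i), $r_j$ raises $r_ir_jB$ and $r_iB$,
while $r_i$ acts on $r_jr_iB$ as $r_j$ acts on $B$. With $T=r_ir_jr_iB$, this
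gives
\[
B<r_iB<r_jr_iB\le T,\qquad B\le r_jB<r_ir_jB<T,
\]
where the weak inequalities are both equalities or both strict. These are the
cases (v) and (vi).
\end{proof}

\begin{Cor}\label{cor:max}
The poset $\B$ has exactly one maximal element $B_0$.
\end{Cor}

\begin{proof}
This is Newman's diamond argument \cite{Newman}. We show by downward induction
that for each $B$ there is only one maximal element $B^*\ge B$. This is clear
if $B$ is maximal. Otherwise, let $P,Q>B$ be maximal, say $P\ge r_iB>B$ and
$Q\ge r_jB>B$. By Proposition~\ref{prop:ranktwo}, or trivially if $i=j$, the
sets $r_iB$ and $r_jB$ have a common upper bound $T$. By induction,
$P=(r_iB)^*=T^*=(r_jB)^*=Q$.

As $B$ and $r_iB$ are always comparable, $B^*=(r_iB)^*$ for all $i$. So $B^*$
is constant on the orbit $\B$.
\end{proof}

\section{The positive monoid}\label{sec:monoid}
In this section we attach a generator $s_c$ of $A^+$, with $c\in C$, to each
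pair $(B,i)$ with $\al_i\in B^\perp$. The coefficient $h_{B,i}$ will be the
corresponding generator of $Z$. We start with the vector \eqref{eq:lambda}.

\begin{Lm}\label{lm:dominant}
The vector $\lambda_{B_0}$ is dominant, and $(\al_c,\lambda_{B_0})>0$ for all
$c\in C$.
\end{Lm}

\begin{proof}
Write $B=B_0$ and let $i$ be a node. If $\al_i\in B$, then
$(\al_i,\lambda_B)=2N$. If $\al_i\in B^\perp$, then $r_i$ permutes
$B^\perp\setminus\{\al_i\}$, so $(\al_i,\lambda_B)=2$. Otherwise $r_i$ lowers
$B$; let $\beta\in B_i^+$ be as in Definition~\ref{def:order}. If $B_i^-$ is
empty, then $(\al_i,\lambda_B)\ge N-|B^\perp|\ge0$.

If not, pick $\gamma\in B_i^-$. The root $\delta=\gamma+\al_i-\beta$ is
positive. By Lemma~\ref{lm:delta}, $u=r_ir_\delta$ sends $\al_i$ to $-\al_i$
and permutes $\pm B$, hence also $\pm B^\perp$. Let $\psi\in B\cup B^\perp$
satisfy $(\al_i,\psi)=-1$. If $\psi=\gamma$, then $(\delta,\psi)=1$ and
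$u\psi=\beta$. Otherwise $\psi$ is orthogonal to $\beta$ and $\gamma$, so
$(\delta,\psi)=-1$ and $u\psi=\psi+\al_i+\delta$. In both cases $u\psi$ is
positive and $(\al_i,u\psi)=1$. So in each of $B$ and $B^\perp$, the roots
having inner product $-1$ with $\al_i$ are mapped injectively to roots having
inner product $1$. Therefore $(\al_i,\lambda_B)\ge0$.
\end{proof}

Call $w\in W$ a {\em route} from $B$ to $wB$ if $w=r_{i_t}\cdots r_{i_1}$ with
$t\ge0$, where each $r_{i_k}$ moves $r_{i_{k-1}}\cdots r_{i_1}B$. Routes can be
composed and inverted.

\begin{Cor}\label{cor:loop}
If $g$ is a route from $B_0$ to itself and $c\in C$, then
\[
g\al_c=\al_c+\sum_{l\notin C}n_l\al_l\qquad\text{with all }n_l\ge0.
\]
\end{Cor}

\begin{proof}
If $r_i$ moves $B$, it changes no sign in $B\cup B^\perp$, so
$r_i\lambda_B=\lambda_{r_iB}$. Hence $g$ fixes $\lambda_{B_0}$. By
Lemma~\ref{lm:dominant} and (R2), $g$ is a product of reflections $r_l$ with
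$l\notin C$. So $g\al_c$ has the stated form, and $n_l\ge0$ because the
coefficients of a root do not have mixed signs.
\end{proof}

\begin{Lm}\label{lm:exist}
Let $J$ consist of one node or of two adjacent nodes, and suppose that
$\al_i\in B^\perp$ for all $i\in J$. Then some route from $B$ to $B_0$ maps
every $\al_i$ $(i\in J)$ to a fundamental root.
\end{Lm}

\begin{proof}
By downward induction it suffices, for $B\ne B_0$, to find a route with this
property from $B$ to any higher set. Let $r_k$ raise $B$; then $k\notin J$. If
$k$ is adjacent to no node of $J$, take $r_k$. Otherwise $k\sim i$ for exactly
one $i\in J$, and $B<r_kB<r_ir_kB$ by Corollary~\ref{cor:perp}. If $J=\{i\}$,
take $r_ir_k$, which maps $\al_i$ to $\al_k$. If $J=\{i,j\}$, then
$\al_j\in(r_kB)^\perp$, so the same corollary gives $r_ir_kB<r_jr_ir_kB$. Take
$r_jr_ir_k$, which maps $\al_i$ to $\al_k$ and $\al_j$ to $\al_i$.
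\end{proof}

\begin{Def}\label{def:h}
For $\al_i\in B^\perp$, choose a route $w$ from $B$ to $B_0$ such that $w\al_i$
is a fundamental root $\al_c$. Then $c\in C$, and we put $c(B,i)=c$ and
$h_{B,i}=z_c$.
\end{Def}

\begin{Prop}\label{prop:h}
Let $\al_i\in B^\perp$.
\begin{enumerate}[(i)]
\item The node $c(B,i)$ does not depend on the route chosen.
\item If $v$ is a route from $B$ to $vB$ and $v\al_i=\al_k$, then
$c(vB,k)=c(B,i)$.
\item If $\al_j\in B^\perp$ and $i\sim j$, then
$h_{B,i}h_{B,j}h_{B,i}=h_{B,j}h_{B,i}h_{B,j}$.
\item If $\al_j\in B^\perp$ and $i\not\sim j$, then
$h_{B,i}h_{B,j}=h_{B,j}h_{B,i}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\al_i,\al_j\in B^\perp$, and let $w,w'$ be routes from $B$ to $B_0$ with
$w\al_i=\al_c$ and $w'\al_j=\al_d$. Corollary~\ref{cor:loop}, applied to
$g=w(w')^{-1}$ and $d$, gives
\[
(\al_i,\al_j)=(\al_c,g\al_d)
=(\al_c,\al_d)+\sum_{l\notin C}n_l(\al_c,\al_l)\le(\al_c,\al_d).
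\]
For $i=j$ this forces $c=d$, which is (i). Then (ii) follows by composing
routes. For $i\not\sim j$ the inequality shows that $c$ and $d$ are equal or
nonadjacent, whence (iv). For $i\sim j$ we may take $w=w'$ by
Lemma~\ref{lm:exist}. Then $c\sim d$, whence (iii).
\end{proof}

\begin{Remark}
These are the coefficients of \cite[Definition 2]{CGW}. There $h_{B,i}$ is the
image of the element $v_{B,i}^{-1}s_iv_{B,i}$ of the Artin group, where
$v_{B_0,i}=1$ and, for any $j$ with $r_jB>B$, one takes
$v_{B,i}=s_jv_{r_jB,i}$ if $i\not\sim j$ and $v_{B,i}=s_js_iv_{r_ir_jB,j}$ if
$i\sim j$. In the first case $s_j^{-1}s_is_j=s_i$, and $r_j$ is a route fixing
$\al_i$. In the second $(s_js_i)^{-1}s_i(s_js_i)=s_j$, and by
Corollary~\ref{cor:perp} $r_ir_j$ is a route taking $\al_i$ to $\al_j$. So
Proposition~\ref{prop:h}(ii) and downward induction give
$v_{B,i}^{-1}s_iv_{B,i}=s_{c(B,i)}$, whatever choices are made.
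\end{Remark}

\begin{Example}
By Corollary~\ref{cor:loop}, $c(B,i)$ can be read off from an arbitrary route
$w$ from $B$ to $B_0$: it is the only node of $C$ in the support of $w\al_i$.
Take $M={\rm D}_5$ and $B=\{\eps_1+\eps_2,\eps_3+\eps_4\}$ in the usual
coordinates, as in \cite[Remark 4.3]{CGW}. Here
$B_0=\{\eps_1+\eps_4,\eps_2+\eps_3\}$ and $C=\{2\}$, and
$\lambda_{B_0}=(21,21,19,19,0)$ has stabilizer $\langle r_1,r_3\rangle$. The
routes $r_1r_2$ and $r_3r_2$ from $B$ to $B_0$ send $\al_1$ to $\al_2$ and to
$\al_1+\al_2+\al_3$. Both give $h_{B,1}=z_2$.
\end{Example}

\section{The Monoid Action}\label{sec:action}
By Lemma~\ref{lm:order}, exactly one line of \eqref{eq:tau} applies to each
pair $(B,i)$. By Corollary~\ref{cor:max} and Proposition~\ref{prop:h}(i), the
algebra $Z$ and the maps $\tau_i$ are well defined.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix distinct nodes $i,j$. Put $D=\tau_i\tau_j-\tau_j\tau_i$ if $i\not\sim j$,
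and $D=\tau_i\tau_j\tau_i-\tau_j\tau_i\tau_j$ if $i\sim j$. For an
$\langle r_i,r_j\rangle$-orbit $\Orb$, the submodule
$V_\Orb=\bigoplus_{B\in\Orb}x_BZ$ is invariant under $\tau_i$ and $\tau_j$. We
must show that $D$ vanishes on it. Let $T$ and the cases (i)--(vi) be as in
Proposition~\ref{prop:ranktwo}.

On a degenerate orbit both terms of $D$ vanish. Indeed, in case (i) $\tau_i$ is
zero on $V_\Orb$. In case (ii) we have
\[
V_\Orb\xrightarrow{\ \tau_i\ }x_TZ+x_{r_iT}Z
\xrightarrow{\ \tau_j\ }x_{r_jT}Z\xrightarrow{\ \tau_i\ }0,
\]
and the same holds with $i$ and $j$ interchanged.

Suppose that $\Orb$ is not degenerate. The last three lines of \eqref{eq:tau}
and the quadratic relation in $Z$ show that $\tau_k^2=1-m\tau_k$ on $V_\Orb$
for $k=i,j$. Hence, on $V_\Orb$,
\begin{align*}
D\tau_i&=\tau_i\tau_j\tau_i-\tau_j+m\tau_j\tau_i=-(\tau_i+m)D
&&\text{if }i\not\sim j,\\
D\tau_i&=\tau_i\tau_j-m\tau_i\tau_j\tau_i-\tau_j\tau_i\tau_j\tau_i
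=-(\tau_j+m)D&&\text{if }i\sim j.
\end{align*}
So the kernel of $D$ in $V_\Orb$ is invariant under $\tau_i$ and, by symmetry,
under $\tau_j$. Every $B\in\Orb$ is reached from $T$ by lowerings, so $x_B$ is
the image of $x_T$ under a word in $\tau_i$ and $\tau_j$. It therefore suffices
to prove $Dx_T=0$.

In case (iii) this is Proposition~\ref{prop:h}(iii),(iv). In case (iv),
$\tau_i$ and $\tau_j$ agree on $V_\Orb$. In case (v), put $(v,k)=(r_j,i)$ if
$i\not\sim j$ and $(v,k)=(r_ir_j,j)$ if $i\sim j$. Then $v$ is a route from $T$
with $v\al_i=\al_k$. The two terms of $D$ send $x_T$ to $x_{vT}h_{T,i}$ and
$x_{vT}h_{vT,k}$ in some order, and these are equal by
Proposition~\ref{prop:h}(ii). In case (vi) every step lowers, so both terms
send $x_T$ to $x_{wT}$, where $w$ is the longest element of
$\langle r_i,r_j\rangle$. Thus the $\tau_i$ satisfy the defining relations of
$A^+$.
\end{proof}

\end{document}
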